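\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sk}{\mathcal{S}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\inte}{int}

\title[Quantum invariants at infinity]{On quantum invariants at infinity of contractible open $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the invariants at infinity that Funar attached to an open $3$-manifold and a $(2+1)$-dimensional TQFT, and which he proposed as a test for simple connectivity at infinity. We show that the test is not complete, even when all reduced TQFTs are used together. There are uncountably many contractible open subsets of $\R^3$, not homeomorphic to $\R^3$, which have the same invariant as $\R^3$ for every reduced TQFT and for every TQFT in positive characteristic. We also give a criterion, in terms of linking numbers, for the Kauffman bracket skein module of a Whitehead manifold to have infinite rank. It shows that the skein module does distinguish all of these examples from $\R^3$.
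\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the problem of recognizing $\R^3$ among contractible open $3$-manifolds by means of topological quantum field theories. The relevant invariants were introduced by Funar \cite{Fun95,Fun97}.

\begin{definition}\label{def:tqft}
A \emph{TQFT} over a field $\K$ is a symmetric monoidal functor $Z$ from the category of closed oriented surfaces and compact oriented $3$-dimensional cobordisms to $\K$-vector spaces. We also allow TQFTs \emph{with anomaly}, for which the linear maps are only defined up to $\ell$-th roots of unity, for some fixed $\ell$. A TQFT is \emph{reduced} if $\dim Z(S^2)=1$.

Let $W$ be an oriented open $3$-manifold, exhausted by compact submanifolds $K_i\subset \inte K_{i+1}$. Its \emph{invariant at infinity} is the vector space
$$Z_\infty(W)=\varinjlim Z(\partial K_i),$$
where the maps are given by the cobordisms $K_{i+1}\setminus \inte K_i$.
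\end{definition}

Up to isomorphism, $Z_\infty(W)$ does not depend on the exhaustion, and $Z_\infty(\R^3)=Z(S^2)$. The Reshetikhin--Turaev theory of any complex modular category is a reduced TQFT with anomaly (see \cite{BK}). Turaev--Viro and Dijkgraaf--Witten theories are reduced and anomaly-free.

Following Funar, we call $W$ \emph{h-$1$-connected at infinity} if each compact subset of $W$ lies in a compact submanifold $Y$ with $H_1(Y)=0$. This is a weak form of simple connectivity at infinity.

\begin{theorem}\cite{Fun95}\label{thm:Funar}
If $W$ is h-$1$-connected at infinity, then $\dim Z_\infty(W)\leq 1$ for every reduced TQFT $Z$. For the Whitehead manifold and the $\mathfrak{sl}_2$ theory at level $4$, the space $Z_\infty(W)$ has dimension $3$.
\end{theorem}

On this evidence Funar suggested that $Z_\infty$ is ``a good test for the simple connectedness at infinity'', and he computed further examples in \cite{Fun97}. His proposal leaves the following question, which to our knowledge has not been answered.

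\begin{question}\label{q:main}
Let $W$ be a contractible open $3$-manifold with $\dim Z_\infty(W)\leq 1$ for all reduced TQFTs $Z$. Must $W$ be simply connected at infinity, that is, homeomorphic to $\R^3$?
\end{question}

We note that the closed analogue has a positive answer. Although there are distinct torus bundles with the same Turaev--Viro invariants \cite{Fun13}, the Dijkgraaf--Witten theories already recognize $S^3$, by the Poincar\'e conjecture and the residual finiteness of $3$-manifold groups. Our main result is that the answer to Question \ref{q:main} is negative.

\begin{theorem}\label{thm:main}
There are uncountably many pairwise non-homeomorphic contractible open subsets $W\subset\R^3$, none of them h-$1$-connected at infinity, such that
$$\dim Z_\infty(W)=\dim Z_\infty(\R^3)$$
for every TQFT $Z$, with or without anomaly, which is reduced or is defined over a field of positive characteristic.
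\end{theorem}

The examples are explicit and do not depend on $Z$. The simplest is obtained from Whitehead's construction by putting $i!$ full twists in the clasp at the $i$-th stage.

For Reshetikhin--Turaev theories, Dehn twists act with finite projective order, so a highly divisible number of twists cannot be seen; this is the principle behind the congruences studied in \cite{Gil07}. A TQFT in the sense of Definition \ref{def:tqft} does not come with a modular category, and we need a substitute. We obtain one (Proposition \ref{prop:periodic}) by adapting to closed $3$-manifolds a counting argument of Etingof and Penneys \cite{EP}, who used it to show that nilpotent endomorphisms have zero trace in braided categories of moderate growth.

To tell our manifolds apart from $\R^3$ we use another quantum invariant, the Kauffman bracket skein module $\Sk(W)$ over $\Z[A^{\pm1}]$. The skein module of $\R^3$ is free of rank one. For the Whitehead manifold and an uncountable family of similar manifolds, Hoste and Przytycki \cite{HP95} showed that it is infinitely generated and torsion-free, but not free. We give a criterion for the same conclusion that involves only linking numbers.

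Let $V=S^1\times D^2$. A \emph{pattern} is an orientation-preserving embedding $f:V\to\inte V$, and $W(f_1,f_2,\ldots)$ denotes the direct limit of
$$V\xrightarrow{f_1}V\xrightarrow{f_2}V\longrightarrow\cdots.$$
If $f$ has winding number zero, its core $\gamma$ lifts to closed curves $\gamma_j$, $j\in\Z$, in the universal cover of $V$, numbered by the deck group. We then set
$$\eta_f(t)=\sum_{j\neq0}\lk(\gamma_0,\gamma_j)(t^j-1)\in\Z[t^{\pm1}].$$
This is the $\eta$-function of Kojima and Yamasaki \cite{KY} for the link formed by $\gamma$ and a meridian of $V$.

\begin{theorem}\label{thm:skein}
Let $W=W(f_1,f_2,\ldots)$ be contractible. Assume that for all large $i$, either $f_i$ has non-zero winding number or $\eta_{f_i}\neq0$. Then $\Sk(W)$ is torsion-free of infinite rank, and it is not free.
\end{theorem}

All the manifolds of Theorem \ref{thm:main} satisfy this hypothesis. Thus the skein module detects them, although the invariants at infinity of the $SU(2)$ theories built from the Kauffman bracket do not, at any level.

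\textbf{Structure of the paper:} In Section \ref{sec:twist} we show that TQFT invariants are periodic under twisting along the boundary of a one-holed torus. In Section \ref{sec:invisible} we deduce a condition on a sequence of patterns that makes the invariants at infinity trivial. Section \ref{sec:skein}, which is independent of the previous two, contains the proof of Theorem \ref{thm:skein}. We construct the examples and prove Theorem \ref{thm:main} in Section \ref{sec:examples}.

\section{Twisting along a one-holed torus}\label{sec:twist}

In this section $Z$ is an anomaly-free TQFT over $\K$, and $\Sigma_{g,b}$ is the connected oriented surface of genus $g$ with $b$ boundary components; we write $\Sigma_g=\Sigma_{g,0}$.

We will use some standard consequences of the axioms \cite{Ati}. The spaces $Z(\Sigma)$ are finite dimensional and carry actions of the mapping class groups. If $C$ is a cobordism from $\Sigma$ to itself, then $\tr Z(C)$ is the invariant of the closed manifold obtained by gluing the two ends of $C$. If $Z$ is reduced, then $Z(S^2)$ is spanned by the vector of the ball, which is the unit of the algebra $Z(S^2)$. Since the gluing pairing is non-degenerate, in this case
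\begin{equation}\label{eq:sum}
Z(S^3)\neq0\qquad\text{and}\qquad Z(M\# M')=\frac{Z(M)Z(M')}{Z(S^3)}
\end{equation}
for closed connected $M$ and $M'$.

A \emph{site} in a $3$-manifold $M$ is a surface $F\cong\Sigma_{1,1}$ embedded in its interior. We write $M_n(F)$ for the result of $-1/n$ surgery on $\partial F$, with respect to the framing given by $F$. A regular neighborhood $N(F)$ is a genus two handlebody, and $\partial F$ can be placed on $\partial N(F)$ as a separating curve $c$. Then $M_n(F)$ is obtained by regluing $N(F)$ by $\tau^n$, where $\tau$ is a Dehn twist along $c$ of the appropriate sign. In particular $F$ is again a site in $M_n(F)$, and $(M_n(F))_{n'}(F)=M_{n+n'}(F)$.

\begin{proposition}\label{prop:periodic}
There is an integer $m\geq1$, depending only on $Z$, such that the following holds for all multiples $n$ of $m$.
\begin{enumerate}
\item If $\K$ has positive characteristic, then $Z(M_n(F))=Z(M)$ for every cobordism $M$ and every site $F\subset M$.
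\item If $\K$ has characteristic zero and $Z$ is reduced, then $Z(M_n(F))=Z(M)$ for every closed connected $M$ and every site $F\subset M$.
\end{enumerate}
\end{proposition}

For $P=\sum_n P_nx^n\in\K[x^{\pm1}]$, put
$$Z(M;F,P)=\sum_nP_n\,Z(M_n(F)).$$
Let $\theta$ be the operator by which $\tau$ acts on $Z(\Sigma_2)$. By cutting along $\partial N(F)$ we see that
\begin{equation}\label{eq:ann}
P(\theta)=0\quad\Longrightarrow\quad Z(M;F,P)=0.
\end{equation}
The proof of the proposition needs three lemmas. The first is an instance of the well-known quasi-unipotence of Dehn twists (compare \cite{Bri}).

\begin{lemma}\label{lem:unipotent}
There are $m,e\geq1$ such that $(\theta^m-1)^e=0$.
\end{lemma}
\begin{proof}
Attach two $1$-handles to $\Sigma_2\times I$, with all their feet on the same side of $c$. This gives a cobordism $C$ from $\Sigma_2$ to $\Sigma_4$. The handles can be cancelled by $2$-handles, so $Z(C)$ is injective. Moreover $Z(C)\theta=\theta'Z(C)$, where $\theta'$ is the action of the twist along the corresponding curve $c'\subset\Sigma_4$. It is therefore enough to show that the eigenvalues of $\theta'$ over $\overline{\K}$ are roots of unity.

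The curve $c'$ bounds a copy of $\Sigma_{3,1}$. The mapping class group $\Gamma$ of $\Sigma_{3,1}$ is perfect (see \cite{Kor}), and the twist along $c'$ is a central element of it. Hence $\Gamma$ preserves each generalized eigenspace of $\theta'$, and acts on it with determinant $1$. If this eigenspace has dimension $d$ and eigenvalue $\alpha$, we get $\alpha^d=1$.
\end{proof}

\begin{lemma}\label{lem:growth}
If $\K$ has characteristic zero, then $\dim Z(\Sigma_{2r})<r!$ for all large $r$.
\end{lemma}
\begin{proof}
The integer $d_g=\dim Z(\Sigma_g)$ equals $Z(\Sigma_g\times S^1)$. The manifold $\Sigma_g\times S^1$ is a composition of a solid torus, $g$ copies of $\Sigma_{1,2}\times S^1$ and another solid torus. Applying the Cayley--Hamilton theorem to $Z(\Sigma_{1,2}\times S^1)$, we find that $(d_g)$ satisfies a monic linear recurrence over $\K$. Applying a $\Q$-linear map $\K\to\Q$ that sends $1$ to $1$ gives a monic recurrence over $\Q$. So $d_g$ grows at most exponentially.
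\end{proof}

Now let $\mathcal I$ be the set of $P\in\K[x^{\pm1}]$ such that $Z(M;F,P)=0$ for all closed connected $M$ and all sites $F\subset M$. It is an ideal, because $Z(M;F,x^nP)=Z(M_n(F);F,P)$.

\begin{lemma}\label{lem:radical}
Assume that $\K$ has characteristic zero and that $Z$ is reduced. If $P^2\in\mathcal I$, then $P\in\mathcal I$.
\end{lemma}

We first explain how the proposition follows.

\begin{proof}[Proof of Proposition \ref{prop:periodic}]
Take $m$ and $e$ as in Lemma \ref{lem:unipotent}. In characteristic $p>0$, choose $a$ with $p^a\geq e$. Then $\theta^{mp^a}-1=(\theta^m-1)^{p^a}=0$, and (1) follows from \eqref{eq:ann}, with $mp^a$ in place of $m$.

In case (2), we have $(x^m-1)^e\in\mathcal I$ by \eqref{eq:ann}. Repeated use of Lemma \ref{lem:radical} gives $x^m-1\in\mathcal I$, and so $x^n-1\in\mathcal I$ for all multiples $n$ of $m$.
\end{proof}

The proof of Lemma \ref{lem:radical} is a topological version of the argument in \cite{EP}. It treats the one-holed torus as an object of a braided category, a point of view due to Crane--Yetter and Kerler \cite{CY,Ker}.

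\begin{proof}[Proof of Lemma \ref{lem:radical}]
Fix a closed connected $M$ and a site $F\subset M$, and put $a=Z(M;F,P)$. We must show that $a=0$.

Let $M^\circ$ be the exterior of the knot $\partial F$. We regard $F$ as properly embedded in $M^\circ$, and write $\partial M^\circ=\partial F\times S^1$, where the circles $\{*\}\times S^1$ are meridians of the knot. Cutting $M^\circ$ along $F$ gives a manifold $X$ whose boundary consists of two copies of $F$ and the annulus $\partial F\times I$.

Let $\beta$ be a braid on $r$ strands, and give its closure in $S^3$ the blackboard framing. Mark a short segment at the top of each strand, above all the crossings. A tubular neighborhood of the closure is then divided into $r$ short cylinders around these segments and $r$ long cylinders, each identified with $D^2\times I$ by the framing. Replace each short cylinder by $X$ and each long cylinder by $F\times I$. Here $\partial D^2\times I$ is identified with $\partial F\times I$, and consecutive pieces are glued along their copies of $F$.

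We obtain a closed connected oriented manifold $Y(\beta)$. It contains disjoint sites $F_1,\ldots,F_r$, where $F_i$ is the top of the $i$-th copy of $X$. For $\mathbf n\in\Z^r$, let $Y(\beta)_{\mathbf n}$ be the result of $-1/n_i$ surgery on $\partial F_i$ for all $i$, and set
$$G(\beta)=\sum_{\mathbf n\in\Z^r}P_{n_1}\cdots P_{n_r}\,Z(Y(\beta)_{\mathbf n}).$$

\emph{Step 1: $G(1)=Z(S^3)^{1-r}a^r$.} For $r=1$, the pieces $X$ and $F\times I$ together form $M^\circ$. The exterior of the $0$-framed unknot is a solid torus whose meridian is glued to $\{*\}\times S^1$. So $Y(1)=M$, with $F_1$ corresponding to $F$. For general $r$, the spheres that split the unlink show that
$$Y(1)_{\mathbf n}=M_{n_1}(F)\#\cdots\# M_{n_r}(F),$$
and we apply \eqref{eq:sum}.

\emph{Step 2: $G(\beta)=0$ if $\beta$ is not a pure braid.} In this case two distinct sites $F_i$ and $F_j$ are consecutive along the same component of the closure. The curves $\partial F_i$ and $\partial F_j$ are parallel meridians on one boundary torus of the link exterior. Their framings agree with the framing given by this torus, and they cobound an annulus in it that misses the other surgery curves. Hence the surgeries with parameters $n_i$ and $n_j$ amount to a single surgery on $\partial F_i$ with parameter $n_i+n_j$.

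Fix the remaining parameters, and let $Y'$ be the result of the remaining surgeries. The sum over $n_i$ and $n_j$ is then a multiple of $Z(Y';F_i,P^2)$, which is zero by hypothesis.

\emph{Step 3: a bound on the rank.} For each permutation $\pi$ of $\{1,\ldots,r\}$, choose a braid $\beta_\pi$ inducing it. In the closure of $\beta_\pi\beta_\sigma^{-1}$, take a ball that contains the short segments and $\beta_\pi$, leaves $\beta_\sigma^{-1}$ outside, and has boundary meeting the link in $2r$ points. In $Y(\beta_\pi\beta_\sigma^{-1})_{\mathbf n}$, each of the $2r$ corresponding meridian disks is replaced by a copy of $F$, so the boundary of the ball becomes a closed surface of genus $2r$.

This surface splits the manifold into a part that depends only on $(\pi,\mathbf n)$ and a part that depends only on $\sigma$. Summing over $\mathbf n$, we get vectors $v_\pi\in Z(\Sigma_{2r})$ and linear forms $u_\sigma$ on $Z(\Sigma_{2r})$ with
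$$G(\beta_\pi\beta_\sigma^{-1})=u_\sigma(v_\pi).$$
By Steps 1 and 2, this $r!\times r!$ matrix is $Z(S^3)^{1-r}a^r$ times the identity. If $a\neq0$, it follows that $\dim Z(\Sigma_{2r})\geq r!$ for all $r$, which contradicts Lemma \ref{lem:growth}.
\end{proof}

\section{Whitehead manifolds with trivial invariants at infinity}\label{sec:invisible}

In this section we introduce twisted Whitehead patterns and compute $Z_\infty$ for manifolds in which they occur with highly divisible twisting.

We view $V$ as the standard solid torus in $S^3$, and put $T=\partial V$. The exterior $C_f=V\setminus\inte f(V)$ of a pattern $f$ is a cobordism from $T$ to itself, with the inner boundary parametrized by $f$. For an anomaly-free TQFT, put $Z_f=Z(C_f)$ and $v=Z(V)\in Z(T)$. Then
$$Z_{g\circ f}=Z_gZ_f,\qquad Z_fv=v,$$
and $Z_\infty(W(f_1,f_2,\ldots))$ is the direct limit of the maps $Z_{f_1},Z_{f_2},\ldots$ of $Z(T)$.

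\subsection{Twisted Whitehead patterns}\label{sec:patterns}
Let $L_1\cup L_2\subset V$ be the Bing double of the core. Each component bounds a disk in $V$ that meets the other component in two points of opposite signs. Let $w_0$ be the pattern with core $L_1$ and zero framing; its image lies in a ball in $V$.

Since $L_2$ bounds a disk $D\subset V$, the result of $-1/n$ surgery on $L_2$ is identified with $V$, relative to the boundary. Under this identification $w_0$ becomes a new pattern $w_n$, obtained from $w_0$ by making $n$ full twists in the two strands that cross $D$. It has winding number zero, and $w_{\pm1}$ are the usual Whitehead patterns.

Remove from $D$ two small disks around $D\cap L_1$, and join the resulting circles by a tube that follows an arc of $L_1$. This gives a site $F\subset C_{w_0}$ with $\partial F=L_2$, and
\begin{equation}\label{eq:wn}
C_{w_n}=(C_{w_0})_n(F)
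\end{equation}
as cobordisms.

\begin{definition}
A sequence of patterns $(f_i)$ is \emph{divisible} if, for every $m\geq1$, infinitely many of the $f_i$ are of the form $w_n$ with $n$ a multiple of $m$.
\end{definition}

We stress that no condition is imposed on the other terms of the sequence.

\subsection{Computation of the invariants}

\begin{theorem}\label{thm:divisible}
Let $(f_i)$ be a divisible sequence and $W=W(f_1,f_2,\ldots)$. Let $Z$ be a TQFT, possibly with anomaly, which is reduced or is defined over a field of positive characteristic. Then $\dim Z_\infty(W)=\dim Z(S^2)$.
\end{theorem}
\begin{proof}
If the maps of $Z$ are defined up to $\ell$-th roots of unity, then $Z^{\otimes\ell}$ is an anomaly-free TQFT satisfying the same hypothesis, and $(Z^{\otimes\ell})_\infty(W)\cong Z_\infty(W)^{\otimes\ell}$. So we may assume that $Z$ is anomaly-free. Let $m$ be given by Proposition \ref{prop:periodic}, and call an index $i$ \emph{good} if $f_i=w_n$ with $m\mid n$. There are infinitely many good indices.

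\emph{Case 1: $\K$ has positive characteristic.} By \eqref{eq:wn} and Proposition \ref{prop:periodic}(1), we have $Z_{f_i}=Z_{w_0}$ for all good $i$. Replacing these $f_i$ by $w_0$ gives a manifold $W'$ with the same direct system as $W$. Since the image of $w_0$ lies in a ball, $W'$ is exhausted by balls. The region between two nested balls is $S^2\times I$, so $Z_\infty(W)=Z_\infty(W')\cong Z(S^2)$.

\emph{Case 2: $\K$ has characteristic zero and $Z$ is reduced.} Let $\mathcal A\subset\mathrm{End}(Z(T))$ be the algebra spanned by the identity and the operators $Z_f$, for all patterns $f$. Consider the two-sided ideal
$$\mathcal N=\{y\in\mathcal A\ |\ \tr(yy')=0\text{ for all }y'\in\mathcal A\}.$$
If $y\in\mathcal N$, then all positive powers of $y$ have trace zero, so $y$ is nilpotent. As $\mathcal A$ is finite dimensional, there is a $d$ such that $\mathcal N^d=0$.

Let $n$ be a multiple of $m$, and let $f$ be a pattern or the identity. Then $\tr(Z_{w_0}Z_f)=Z(M)$, where $M$ is the closed connected manifold obtained by gluing the ends of $C_{w_0\circ f}$. By \eqref{eq:wn}, $\tr(Z_{w_n}Z_f)=Z(M_n(F))$. These numbers are equal by Proposition \ref{prop:periodic}(2). Therefore
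\begin{equation}\label{eq:N}
Z_{f_i}-Z_{w_0}\in\mathcal N\qquad\text{for all good }i.
\end{equation}

The vector $v$ is non-zero, since its pairing with the complementary solid torus is $Z(S^3)$. It is fixed by every $Z_f$, so $\mathcal A$ acts on $Z(T)/\K v$. Let $B\subset\inte V$ be a ball containing $w_0(V)$ in its interior. Then $Z_{w_0}$ factors through the map $Z(S^2)\to Z(T)$ given by $V\setminus\inte B$. This map sends the generator $Z(B)$ to $v$, so $Z_{w_0}$ acts as zero on $Z(T)/\K v$.

By \eqref{eq:N}, a product $Z_{f_j}\cdots Z_{f_i}$ that involves at least $d$ good indices acts on $Z(T)/\K v$ as an element of $\mathcal N^d$, that is, as zero. Hence every vector of the direct system is eventually mapped into $\K v$, while $v$ is never mapped to zero. It follows that $\dim Z_\infty(W)=1$.
\end{proof}

\begin{remark}
In characteristic zero, an anomaly-free TQFT whose algebra $Z(S^2)$ is semisimple becomes a direct sum of reduced theories after extending scalars \cite{Saw}. So the conclusion also holds for such theories. We make no claim in characteristic zero when $Z(S^2)$ is not semisimple, nor for the non-semisimple theories that are defined only on part of the cobordism category.
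\end{remark}

\section{Skein modules of Whitehead manifolds}\label{sec:skein}

In this section we prove Theorem \ref{thm:skein}. Recall that $\Sk(V)=\Z[A^{\pm1}][z]$, where $z^k$ is the class of $k$ parallel copies of the core. A pattern $f$ induces a $\Z[A^{\pm1}]$-linear map $f_*:\Sk(V)\to\Sk(V)$. Since links and isotopies are compact, $\Sk(W(f_1,f_2,\ldots))$ is the direct limit of the maps $(f_i)_*$.

\begin{proposition}\label{prop:injective}
Let $f$ be a pattern which either has non-zero winding number, or has winding number zero and $\eta_f\neq0$. Then $f_*$ is injective.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:skein}]
The module $\Sk(W)$ is a direct limit of free modules, so it is torsion-free. By Proposition \ref{prop:injective} it contains a copy of $\Sk(V)$, so it has infinite rank. At $A=-1$, the class of a link depends only on the free homotopy classes of its components. As $W$ is simply connected, $\Sk(W)/(A+1)\Sk(W)$ is generated by the empty link. A free module with this property has rank at most one, so $\Sk(W)$ is not free.
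\end{proof}

The case of winding number zero in Proposition \ref{prop:injective} rests on a version of the Melvin--Morton expansion \cite{MM} in the solid torus. Let $e_N\in\Z[z]$ be the Chebyshev polynomials given by $e_1=1$, $e_2=z$ and $e_{N+1}=ze_N-e_{N-1}$. Put $q=e^{h/2}$, and define a ring homomorphism
$$\varphi:\Q[A^{\pm1}][z]\longrightarrow\C[\lambda^{\pm1}][[h]],\qquad A\mapsto e^{h/4},\quad z\mapsto-(q\lambda+q^{-1}\lambda^{-1}).$$

\begin{lemma}\label{lem:MM}
Let $f$ be a pattern of winding number zero whose core has zero framing in $S^3$. Then for all $N\geq1$
$$(-1)^{N-1}\varphi(f_*e_N)=\sum_{k\geq0}h^kQ_k(N),$$
where $Q_k$ is an odd polynomial of degree at most $2k+1$ with coefficients in $\C[\lambda^{\pm1}]$. The coefficient of $N^{2k+1}$ in $Q_k$ is $c_k\,\eta_f(\lambda^2)^k$, for a constant $c_k\neq0$.
\end{lemma}

We postpone the proof of the lemma to the end of the section.

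\begin{proof}[Proof of Proposition \ref{prop:injective}]
Suppose first that the winding number $w$ is non-zero. Modulo $A+1$, the map $f_*$ is the ring endomorphism of $\Z[z]$ that sends $z$ to the class of the core of $f$. This class is a polynomial of degree $|w|$, by the identification of loops with trace functions \cite{Bul}. So $f_*$ is injective modulo $A+1$. As $\Sk(V)$ is free, a non-zero element of $\ker f_*$ could be divided by $A+1$, staying in the kernel, until it is non-zero modulo $A+1$. Hence $\ker f_*=0$.

Suppose now that $w=0$ and $\eta_f\neq0$. Changing the framing amounts to precomposing $f$ with a homeomorphism of $V$, so we may assume that the framing is zero. For each $k\geq0$, Vandermonde's determinant gives rational numbers $a_{k,1},\ldots,a_{k,k+1}$ such that
$$\sum_{N=1}^{k+1}a_{k,N}N^{2i+1}=\delta_{ik}\qquad\text{for }0\leq i\leq k.$$
We have $a_{k,k+1}\neq0$, since otherwise the equations with $i<k$ would force all the $a_{k,N}$ to vanish. So the elements
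$$y_k=\sum_{N=1}^{k+1}(-1)^{N-1}a_{k,N}e_N$$
form a basis of $\Q[A^{\pm1}][z]$ over $\Q[A^{\pm1}]$. By Lemma \ref{lem:MM},
$$\varphi(f_*y_k)=c_kh^k\eta_f(\lambda^2)^k+O(h^{k+1}).$$

Assume that $f_*(\sum_kb_ky_k)=0$, with $b_k\in\Q[A^{\pm1}]$ not all zero. Let $s$ be the smallest order in $h$ among the series $h^k\varphi(b_k)$. Applying $\varphi$ and taking the coefficient of $h^s$ gives a non-trivial linear relation over $\C$ among the powers of $\eta_f(\lambda^2)$. But $\eta_f$ is non-zero and vanishes at $1$, so it is not constant and its powers are linearly independent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:MM}]
We use the quantum group $U_h(\mathfrak{sl}_2)$, with generators $H,E_+,E_-$ and relations
$$[H,E_\pm]=\pm2E_\pm,\qquad[E_+,E_-]=\frac{q^H-q^{-H}}{q-q^{-1}}.$$
Writing $[n]=(q^n-q^{-n})/(q-q^{-1})$, its universal $R$-matrix is
$$R=e^{hH\otimes H/4}\sum_{n\geq0}q^{n(n-1)/2}\frac{(q-q^{-1})^n}{[n]!}\,E_+^n\otimes E_-^n.$$
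Let $\Lambda_N$ be its $N$-dimensional irreducible module.

\emph{Step 1: a trace formula.} Draw the core $\gamma$ of $f$ as a diagram of writhe zero in the annulus, with both strands pointing downwards at each crossing. Choose a ray joining the two boundary circles of the annulus. To compute the colored Jones polynomial of $\gamma$, one places $R^{\pm1}$ at the crossings, with the first tensor factor on the overstrand, and suitable powers of $q^H$ at the extrema. One then multiplies these elements along $\gamma$ and takes the trace in $\Lambda_N$. In addition, let us place $\lambda^{\pm H}$ at each intersection of $\gamma$ with the ray, according to its sign. Call the resulting product $u$.

On a tensor product of modules, $\lambda^H$ commutes with all intertwiners. So the usual comparison between the Kauffman bracket and $U_h(\mathfrak{sl}_2)$ (see \cite{KM} or \cite[Chapter 4]{Oht}) applies in the annulus, and gives
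$$\varphi(f_*e_N)=(-1)^{N-1}\tr_{\Lambda_N}(u).$$
Other conventions replace $h$ by $-h$ in the definition of $\varphi$, which does not affect the statement.

We have $\lambda^HE_\pm\lambda^{-H}=\lambda^{\pm2}E_\pm$. Since the winding number is zero, the factors $\lambda^{\pm H}$ cancel once they are moved to the end of the product. The effect is to multiply the term $E_+^n\otimes E_-^n$ at a crossing $c$ by $\lambda^{2nj_c}$. Here, for a suitable direction of the numbering of the lifts, $j_c$ is the integer such that $c$ lifts to a crossing of $\gamma_0$ over $\gamma_{j_c}$.

\emph{Step 2: the terms of top degree.} Give degree $1$ to $H$ and $E_\pm$, degree $-2$ to $h$ and degree $0$ to $\lambda$. The commutator of two generators is a series whose terms have degree at most $1$. So the top degree parts of elements multiply as if the generators commuted.

All terms of $R^{\pm1}$ have degree at most $0$, and those of degree $0$ add up to
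$$\exp\big(\pm h(H\otimes H/4+E_+\otimes E_-)\big).$$
All terms of $q^{\pm H}$ other than $1$ have negative degree. Consequently, in the Poincar\'e--Birkhoff--Witt basis, all terms of $u$ have degree at most $0$, and those of degree $0$ are given by the commutative expansion of
$$\exp\Big(h\sum_c\varepsilon_c\big(H^2/4+\lambda^{2j_c}E_-E_+\big)\Big),$$
where $\varepsilon_c$ is the sign of the crossing $c$.

Now $\sum_c\varepsilon_c=0$, and for $j\neq0$ the sum of the $\varepsilon_c$ with $j_c=j$ is $\lk(\gamma_0,\gamma_j)$. Hence $\sum_c\varepsilon_c\lambda^{2j_c}=\eta_f(\lambda^2)$. Since $u$ commutes with $H$, we conclude that the coefficient of $h^k$ in $u$ is
$$\frac{\eta_f(\lambda^2)^k}{k!}E_-^kE_+^k$$
plus a linear combination of monomials $E_-^aH^bE_+^a$ with $2a+b<2k$.

\emph{Step 3: taking the trace.} The weights of $\Lambda_N$ are $\mu=1-N,3-N,\ldots,N-1$. On the vector of weight $\mu$, the monomial $E_-^aH^bE_+^a$ acts by
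$$(\mu+2a)^b\prod_{i=1}^a\frac{\cosh(hN/2)-\cosh(h(\mu+2i-1)/2)}{2\sinh^2(h/2)}.$$
Give degree $1$ to $N$ and $\mu$. Each factor of the product is a series in $h$ whose coefficients are polynomials in $N^2$ and $\mu$, and it equals $(N^2-\mu^2)/4$ up to terms of degree less than $2$. So the coefficient of $h^k$ in the corresponding diagonal entry of $u$ is a polynomial in $N^2$ and $\mu$ of degree at most $2k$, whose part of degree $2k$ is
$$\frac{\eta_f(\lambda^2)^k}{4^kk!}(N^2-\mu^2)^k.$$

The sum of $\mu^b$ over the weights is zero for $b$ odd. For $b$ even it is an odd polynomial in $N$ with leading term $N^{b+1}/(b+1)$. Summing over $\mu$ proves the lemma, with
$$c_k=\frac1{4^kk!}\int_0^1(1-x^2)^k\,dx>0.\qedhere$$
\end{proof}

\section{Construction of the examples}\label{sec:examples}

In this section we combine Theorem \ref{thm:divisible} and Proposition \ref{prop:injective} to prove Theorem \ref{thm:main}. We begin by checking that the twisted Whitehead patterns satisfy the criterion of Section \ref{sec:skein}.

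\begin{lemma}\label{lem:eta}
We have $\eta_{w_n}(t)=\pm n(t+t^{-1}-2)$.
\end{lemma}
\begin{proof}
The preimage of $L_1\cup L_2$ in the universal cover of $V$ is an infinite chain in which lifts of $L_1$ and of $L_2$ alternate. Before twisting, distinct lifts of $L_1$ have linking number zero, since $L_1$ lies in a ball. Each lift of the disk $D$ meets two consecutive lifts of $L_1$, once each. Making $n$ full twists along it changes their linking number by $\pm n$, and changes no other.
\end{proof}

To distinguish the examples from one another we follow McMillan \cite{McM}. For solid tori $V'\subset\inte V''$, the \emph{geometric index} $\iota(V',V'')$ is the least number of intersection points of the core of $V'$ with a meridian disk of $V''$. It is zero only if $V'$ lies in a ball in $V''$. By a theorem of Schubert \cite{Sch}, three nested solid tori satisfy
$$\iota(V',V''')=\iota(V',V'')\,\iota(V'',V''').$$

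For an odd prime $p$, let $\kappa_p$ be the pattern whose core is the $(p,1)$-cable of the core of $V$, with zero framing in $S^3$. Its winding number and its geometric index are both $p$. For $n\neq0$, the geometric index of $w_n$ is at most $2$. It is not zero, because $(w_n)_*$ is injective by Lemma \ref{lem:eta} and Proposition \ref{prop:injective}, whereas the skein module of a ball has rank one.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Pi$ be a non-empty set of odd primes. Choose a sequence $p_1,p_2,\ldots$ in $\Pi$ in which every element of $\Pi$ occurs infinitely often, and set
$$W_\Pi=W(w_{1!},\kappa_{p_1},w_{2!},\kappa_{p_2},w_{3!},\kappa_{p_3},\ldots).$$
We denote these patterns by $f_1,f_2,\ldots$ and the solid tori of the exhaustion by $V_1\subset V_2\subset\cdots$. The sequence $(f_i)$ is divisible, so the statement about $Z_\infty(W_\Pi)$ follows from Theorem \ref{thm:divisible}. It remains to check the topological properties.

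\emph{The manifold $W_\Pi$ is a contractible open subset of $\R^3$.} Infinitely many of the inclusions $V_i\subset V_{i+1}$ are null-homotopic, so all homotopy groups of $W_\Pi$ vanish. The core of each $f_i$ is a $0$-framed unknot in $S^3$; for $w_n$ this holds because $L_1\cup L_2$ is an unlink in $S^3$. Hence $f_i$ extends to a homeomorphism $g_i$ of $S^3$. The solid tori $(g_i\circ\cdots\circ g_1)^{-1}(V)$ form an increasing sequence whose union is a copy of $W_\Pi$. This is a non-compact open subset of $S^3$, so it lies in $\R^3$.

\emph{The manifold $W_\Pi$ is not h-$1$-connected at infinity.} Suppose that $V_1$ lies in a compact connected submanifold $Y$ with $H_1(Y)=0$. Then $\partial Y$ is a union of spheres. Each of them lies in some $V_j$, and therefore bounds a ball in $W_\Pi$. One of these balls contains $Y$, since otherwise their union with $Y$ would be a closed $3$-manifold inside $W_\Pi$. So the map $\Sk(V_1)\to\Sk(W_\Pi)$ factors through a module of rank one. This is impossible, as all the maps $(f_i)_*$ are injective by Proposition \ref{prop:injective} and Lemma \ref{lem:eta}.

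\emph{Distinct sets $\Pi$ give non-homeomorphic manifolds.} Suppose that $W_\Pi$ and $W_{\Pi'}$ are homeomorphic, hence diffeomorphic. We identify them, and write $(V'_a)$ for the exhaustion coming from $\Pi'$. Given $p\in\Pi$, we can choose indices such that
$$V'_1\subset V_i\subset V_{i+1}\subset V'_b\qquad\text{and}\qquad\iota(V_i,V_{i+1})=p,$$
each solid torus lying in the interior of the next. By Schubert's theorem, $p$ divides $\iota(V'_1,V'_b)$. This integer is a product of factors in $\{1,2\}\cup\Pi'$, so $p\in\Pi'$. By symmetry $\Pi=\Pi'$. Since there are uncountably many choices of $\Pi$, the proof is complete.
\end{proof}

\begin{remark}
The same arguments apply to $W(w_{1!},w_{2!},w_{3!},\ldots)$, the example mentioned in the introduction. By Theorem \ref{thm:skein}, this manifold and all the $W_\Pi$ have skein modules of infinite rank. We do not know whether the skein module distinguishes \emph{every} contractible open $3$-manifold other than $\R^3$ from $\R^3$.
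\end{remark}

\end{document}
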